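\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbf F}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\HH}{\mathcal H}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}
\title{A Short Proof of the Hyperplane Furstenberg Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Nie recently found the least possible Hausdorff dimension of a set
$E\subset\R^n$ that has dimension at least $s$ in each member of a
$t$-dimensional family of hyperplanes. That proof combines an iterated
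radial projection argument with the discretized incidence theorem of
Cs\"ornyei and Stull. We derive the bound, for all $0<s\le n-1$ and
$0<t\le n$, directly from the planar theorem of Ren and Wang.
In homogeneous coordinates, a single generic change of basis exhibits a
planar Furstenberg set as a linear image of a slice of the cone over $E$.
The only estimate needed is a classical energy inequality, which we
prove in full. There is no induction on the dimension and no
discretized incidence theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}
We write $\dimH$ for Hausdorff dimension. The purpose of this paper is
to give a short proof of the following theorem.

\begin{theorem}[Nie, {\cite[Theorem~1.1]{Nie}}]\label{thm:main}
Let $n\ge2$, $0<s\le n-1$ and $0<t\le n$. Let $E\subset\R^n$ be a Borel
set, and let $\HH$ be any family of affine hyperplanes such that
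$\dimH\HH\ge t$ and $\dimH(E\cap H)\ge s$ for all $H\in\HH$. Then
\[
\dimH E\ge\F(s,t;n,n-1).
\]
\end{theorem}

The right-hand side is Gan's index \cite{Gan}. With
$j=n-1-\lceil s\rceil$, it is
\begin{equation}\label{eq:index}
\F(s,t;n,n-1)=
\begin{cases}
s,&t\le j,\\[3pt]
\displaystyle\min\left\{s+t-j,\ \frac{3s+t-n+2}{2},\ s+1\right\},&t>j.
\end{cases}
\end{equation}
We obtain Theorem~\ref{thm:main} from its case $n=2$ by one application
of the reduction in Theorem~\ref{thm:reduction}. The proof of the
reduction uses only the textbook facts listed in Section~\ref{sec:notation}.

\subsection{Background}
The planar problem was recorded by Wolff \cite{Wolff}, who attributed it
to Furstenberg.

\begin{definition}
Let $0<\sigma\le1$ and $0<\tau\le2$. We call $E_0\subset\R^2$ a
\emph{$(\sigma,\tau)$-Furstenberg set} if some family $\mathcal L$ of
lines with $\dimH\mathcal L\ge\tau$ satisfies
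$\dimH(E_0\cap\ell)\ge\sigma$ for all $\ell\in\mathcal L$.
\end{definition}

Building on work of Orponen and Shmerkin \cite{OS}, Ren and Wang solved
the problem.

\begin{theorem}[Ren--Wang, {\cite[Theorem~1.1]{RW}}]\label{thm:RW}
If $0<\sigma\le1$, $0<\tau\le2$ and $E_0\subset\R^2$ is a
$(\sigma,\tau)$-Furstenberg set, then
\[
\dimH E_0\ge f(\sigma,\tau):=
\min\left\{\sigma+\tau,\ \frac{3\sigma+\tau}{2},\ \sigma+1\right\}.
\]
\end{theorem}

This is the case $n=2$ of Theorem~\ref{thm:main}. Like the earlier
proofs in higher dimensions, ours takes the planar case as given.

\subsection{Recent progress in higher dimensions}
H\'era \cite{Hera} proved lower bounds for Furstenberg sets of affine
subspaces of any dimension. Gan \cite{Gan} showed that over prime fields
the planar estimate implies the sharp estimates in all dimensions.

In $\R^n$, Cs\"ornyei and Stull \cite{CS} proved Theorem~\ref{thm:main}
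for $s>n-2$. They establish discretized forms of the projection and
slicing theorems by means of Kolmogorov complexity, and then induct on
the dimension, starting from the discretized Ren--Wang theorem. Nie
\cite{Nie} reached the remaining values of $s$ by a second induction.
Each of its steps projects a discretized configuration radially, from a
center that suits many hyperplanes at once. After $j$ steps the
Cs\"ornyei--Stull theorem applies, and a covering argument returns to
Hausdorff dimension.

The idea of descending to the plane by slices and projections thus comes
from \cite{Gan,CS,Nie}. Our Lemma~\ref{lem:energy} is also classical in
substance. It merges the projection and slicing theorems of Marstrand
\cite{Marstrand} and Mattila \cite{Mattila75}, and is proved by Kaufman's
energy method \cite{Kaufman}. Its exceptional set does not depend on the
subset under study, as in the strong Marstrand theorems of Falconer and
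Mattila \cite{FM}.

What we add is the observation that, after passing to cones, both
inductions become a single linear operation, which can be performed on
the sets themselves. We use no result of \cite{CS} or \cite{Nie}. We do
not recover the single-scale estimates of those papers, which are of
separate interest.

\subsection{Proof outline}
Suppose $t>j$, and put $k=\lceil s\rceil$ and $l=j+1$, so that
$1+k+l=n+1$.
\begin{enumerate}[label=\textbf{\arabic*.}]
\item \textbf{Cones.} Points and hyperplanes become vectors
$x,z\in\R^{n+1}$, and incidence becomes $x\cdot z=0$. Every dimension
in the problem increases by one.

\item \textbf{Reduction: Theorem~\ref{thm:reduction}.} Use a generic
basis for $x$ and the dual basis for $z$, and split the coordinates
into blocks of sizes $1,k,l$. On the slices $x_1=c$ and $z_2=c'$, the
equation $x\cdot z=0$ reads
\[
-c'\cdot x_2=z_0x_0+c\cdot z_1.
\]
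This says that the point $(x_0,-c'\cdot x_2)\in\R^2$ lies on the line
with slope $z_0$ and intercept $c\cdot z_1$. Lemma~\ref{lem:energy},
used once for $x$ and once for $z$, shows that suitable slices give
enough points on enough lines.

\item \textbf{The bound: Theorem~\ref{thm:main}.} Theorem~\ref{thm:RW},
applied to these points and lines, gives \eqref{eq:index}.
\end{enumerate}
Section~\ref{sec:sharp} recalls why the bound cannot be improved.

\section{Definitions and notation}\label{sec:notation}

\subsection{Energy and capacity}
All probabilities are Borel measures. For a finite measure $\mu$ and
$\alpha>0$, let
\[
I_\alpha(\mu)=\iint|x-y|^{-\alpha}\dd\mu(x)\dd\mu(y).
\]
For a Borel set $A\subset\R^N$ and a linear map $P:\R^N\to\R^m$, put
\[
\Capa_\alpha(A;P)=\sup\{I_\alpha(P_\#\rho)^{-1}:
\rho\text{ is a probability with }\rho(A)=1\},
\]
where $P_\#\rho$ is the pushforward and $\sup\emptyset=0$. We omit $P$
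when it is the identity. The energy $I_\alpha(P_\#\rho)$ is lower
semicontinuous in $(P,\rho)$, with the weak topology on probabilities,
because its kernel is an increasing limit of bounded continuous kernels.

\subsection{Standard facts}
Recall that analytic sets are the projections of Borel sets in products
of Polish spaces. They include the Borel sets, and they are measurable
for the completion of every $\sigma$-finite Borel measure
\cite[Theorem~21.10]{Kechris}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Frostman's lemma.} If $A\subset\R^N$ is analytic
and $0<\alpha<\dimH A$, then some compact subset of $A$ supports a
probability with finite $\alpha$-energy. Conversely, if $A$ is Borel and
$\Capa_\alpha(A;P)>0$, then $\dimH P(A)\ge\alpha$. See
\cite[Chapter~8]{Mattila} and \cite[Appendix~B]{BP}.

\item\label{F2} \emph{The upper bound for slices.} If $A\subset\R^N$ is
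any set with $\dimH A\ge r$ and $Q:\R^N\to\R^r$ is linear, then
$\dimH(A\cap Q^{-1}(c))\le\dimH A-r$ for almost every $c\in\R^r$
\cite[Theorem~7.7]{Mattila}.

\item\label{F3} \emph{Measurability.} Let $\Omega$ be an open subset of
a Euclidean space, let $B\subset\Omega\times\R^N$ be Borel with sections
$B_\omega$, and let the linear map $P_\omega$ depend continuously on
$\omega$. Then $\{\omega:\Capa_\alpha(B_\omega;P_\omega)>0\}$ is
analytic. Indeed, it is the projection of
\[
\{(\omega,\rho):\rho(B_\omega)=1,\ I_\alpha((P_\omega)_\#\rho)<\infty\},
\]
and this set is Borel by \cite[Theorem~17.25]{Kechris} and lower
semicontinuity.
\end{enumerate}

\subsection{Cones and duality}
The affine hyperplanes in $\R^n$ form a smooth manifold, and its usual
metrics are locally bi-Lipschitz equivalent. A vector
$z=(w,b)\in\R^n\times\R$ with $w\ne0$ determines the hyperplane
$H_z=\{p:w\cdot p+b=0\}$. For nonempty $E$ and $\HH$, define the cones
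\[
\widehat E=\{\lambda(p,1):p\in E,\ \lambda>0\},\qquad
\widehat\HH=\{z:H_z\in\HH\}
\]
in $\R^{n+1}$. The cone $\widehat E$ is Borel when $E$ is, and
$\widehat E\cap z^\perp$ is the cone over $E\cap H_z$.

Every nonempty set $A$ satisfies $\dimH(A\times(0,\infty))=\dimH A+1$:
a direct covering gives one inequality and \ref{F2} gives the other.
The maps $(p,\lambda)\mapsto\lambda(p,1)$ and $z\mapsto(H_z,|z|)$ are
local diffeomorphisms. So the hypotheses of Theorem~\ref{thm:main} give
\begin{equation}\label{eq:cones}
\dimH\widehat E=\dimH E+1,\qquad
\dimH\widehat\HH\ge t+1,\qquad
\dimH(\widehat E\cap z^\perp)\ge s+1\quad(z\in\widehat\HH).
\end{equation}

\section{A reduction theorem}

\begin{theorem}\label{thm:reduction}
Assume the hypotheses of Theorem~\ref{thm:main}. Put $k=\lceil s\rceil$
and $j=n-1-k$, and suppose $t>j$. Whenever
\[
0<\sigma<s+1-k,\qquad 0<\tau<\min\{t-j,2\},
\]
there is a $(\sigma,\tau)$-Furstenberg set $E_0\subset\R^2$ with
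$\dimH E_0\le\dimH E+1-k$.
\end{theorem}

\subsection{Projections of slices}
The proof rests on one lemma. Linear maps are identified with matrices
and carry Lebesgue measure.

\begin{lemma}\label{lem:energy}
Let $m,r\ge1$ be integers, let $0<\alpha<m$, and let $\mu$ be a
probability on $\R^N$ with $I_{r+\alpha}(\mu)<\infty$. Almost every pair
of linear maps $P:\R^N\to\R^m$, $Q:\R^N\to\R^r$ has the following
property. For every compact $K$ with $\mu(K)>0$,
\[
\Capa_\alpha(K\cap Q^{-1}(c);P)>0
\quad\text{for a set of $c\in\R^r$ of positive measure.}
\]
\end{lemma}

\begin{proof}
For $\delta\in\{1,\frac12,\frac14,\dots\}$, put
\[
J_\delta=\delta^{-r}\iint_{|Q(x-y)|_\infty\le\delta}
|P(x-y)|^{-\alpha}\dd\mu(x)\dd\mu(y).
\]
Give $P$ and $Q$ independent standard Gaussian entries. For $v\ne0$, the
vectors $Pv/|v|$ and $Qv/|v|$ are independent standard Gaussians. Since
$\alpha<m$,
\[
\mathbb E|Pv|^{-\alpha}=C_{m,\alpha}|v|^{-\alpha},\qquad
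\mathbb P(|Qv|_\infty\le\delta)\le(\delta/|v|)^r.
\]
Hence $\mathbb EJ_\delta\le C_{m,\alpha}I_{r+\alpha}(\mu)$. By Fatou's
lemma, $J:=\liminf_{\delta\to0}J_\delta$ is finite for almost every
$(P,Q)$. Fix such a pair, and let $K$ be compact with $\mu(K)>0$.

For a half-open dyadic cube $q\subset\R^r$ of side $\delta$, let
$K_q=K\cap Q^{-1}(q)$. Let $h_\delta$ be the function on $\R^r$ that
equals $\Capa_\alpha(K_q;P)$ on each such $q$. The function $h_1$ is
bounded and has bounded support, and $h_\delta$ decreases to a limit $h$
as $\delta\to0$. When $J_\delta<\infty$, the definitions of capacity and
of $J_\delta$ give
\[
\mu(K_q)^2\le\Capa_\alpha(K_q;P)\,I_\alpha(P_\#(\mu|_{K_q})),\qquad
\sum_qI_\alpha(P_\#(\mu|_{K_q}))\le\delta^rJ_\delta.
\]
By Cauchy--Schwarz,
\[
\mu(K)^2=\Big(\sum_q\mu(K_q)\Big)^2
\le\delta^rJ_\delta\sum_q\Capa_\alpha(K_q;P)
=J_\delta\int h_\delta.
\]
Dominated convergence yields $\mu(K)^2\le J\int h$, so $h>0$ on a set of
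positive measure.

Suppose $h(c)>0$. For each dyadic cube $q\ni c$ of side at most $1$,
there is a probability $\rho_q$ on $K_q$ with
$I_\alpha(P_\#\rho_q)\le2/h(c)$. As $q$ shrinks to $c$, a subsequence
converges weakly to a probability on $K\cap Q^{-1}(c)$. The limit obeys
the same energy bound, by lower semicontinuity.
\end{proof}

\subsection{The planar configuration}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Put $l=j+1$ and $X=\widehat E$, and let
\[
Z=\{z\in\R^{n+1}:\Capa_{k+\sigma}(X\cap z^\perp)>0\}.
\]
This set is analytic by \ref{F3}. As $k+\sigma<s+1$, it contains
$\widehat\HH$ by \eqref{eq:cones} and \ref{F1}. Thus
$\dimH Z\ge t+1>l+\tau$, and \ref{F1} provides a probability $\nu$ on $Z$
with $I_{l+\tau}(\nu)<\infty$.

For $g\in\mathrm{GL}_{n+1}(\R)$ and $x,z\in\R^{n+1}$, write
\[
gx=(x_0,x_1,x_2),\qquad (g^{-1})^{\mathsf T}z=(z_0,z_1,z_2)
\qquad\text{in }\R\times\R^k\times\R^l.
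\]
These coordinates depend on $g$, but for every $g$ we have
\begin{equation}\label{eq:pairing}
x\cdot z=x_0z_0+x_1\cdot z_1+x_2\cdot z_2.
\end{equation}
Let $P_g$ be the map $x\mapsto x_0$. For $c\in\R^k$, define
\[
X_{g,c}=\{x\in X:x_1=c\},\qquad
Z_{g,c}=\{z\in\R^{n+1}:\Capa_\sigma(X_{g,c}\cap z^\perp;P_g)>0\}.
\]

\medskip\noindent\textbf{Step 1: Many slices of $X$ work for many $z$.}
Fix $z\in Z$. Then $X\cap z^\perp$ carries a probability $\mu$ with
$I_{k+\sigma}(\mu)<\infty$, and it contains a compact set of positive
$\mu$-measure. The maps $x\mapsto x_0$ and $x\mapsto x_1$ are the first
$1+k$ rows of $g$, and $\sigma<1$. So Lemma~\ref{lem:energy}, with
$(m,r,\alpha)=(1,k,\sigma)$, shows that for almost every $g$ we have
$z\in Z_{g,c}$ for a set of $c$ of positive measure.

The set $\{(z,g,c):z\in Z_{g,c}\}$ is analytic by \ref{F3}. We may
therefore integrate in $z$ against $\nu$ and use Fubini's theorem. It
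follows that
\begin{equation}\label{eq:positive}
\nu(Z_{g,c})>0
\end{equation}
for a set of pairs $(g,c)$ of positive Lebesgue measure.

\medskip\noindent\textbf{Step 2: Choosing $g$ and $c$.}
Consider the linear maps
\[
P'z=(z_0,\,c\cdot z_1)\in\R^2,\qquad Q'z=z_2\in\R^l.
\]
Apply Lemma~\ref{lem:energy} to $\nu$ with $(m,r,\alpha)=(2,l,\tau)$, and
let $\mathcal N$ be a Borel null set containing the exceptional pairs of
maps. For fixed $c\ne0$, the map $g\mapsto(P',Q')$ is the diffeomorphism
$g\mapsto(g^{-1})^{\mathsf T}$ followed by a linear surjection, so the
preimage of $\mathcal N$ is null. Hence
\begin{equation}\label{eq:generic}
(P',Q')\notin\mathcal N
\end{equation}
for almost every $(g,c)$.

By Fubini's theorem we can fix $g$ so that \eqref{eq:positive} and
\eqref{eq:generic} both hold for a set of $c$ of positive measure. Since
$\dimH X\ge s+1>k$, \ref{F2} lets us fix $c$ in this set with
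\begin{equation}\label{eq:slice}
\dimH X_{g,c}\le\dimH X-k=\dimH E+1-k.
\end{equation}

\medskip\noindent\textbf{Step 3: The points and the lines.}
By \eqref{eq:positive}, there is a compact $K\subset Z_{g,c}$ with
$\nu(K)>0$. By \eqref{eq:generic} and \ref{F1}, there is $c'\in\R^l$
such that $K'=\{z\in K:z_2=c'\}$ satisfies $\dimH P'(K')\ge\tau$.
Write $\ell_{a,b}=\{(u,v)\in\R^2:v=au+b\}$, and set
\[
E_0=\{(x_0,\,-c'\cdot x_2):x\in X_{g,c}\},\qquad
\mathcal L=\{\ell_{a,b}:(a,b)\in P'(K')\}.
\]
Then $\dimH\mathcal L\ge\tau$. Also $\dimH E_0\le\dimH E+1-k$ by
\eqref{eq:slice}, because $E_0$ is a linear image of $X_{g,c}$.

Take $\ell\in\mathcal L$, say $\ell=\ell_{P'z}$ with $z\in K'$. For
$x\in X_{g,c}\cap z^\perp$, identity \eqref{eq:pairing} becomes
\[
-c'\cdot x_2=z_0x_0+c\cdot z_1,
\]
so $(x_0,-c'\cdot x_2)\in E_0\cap\ell$. Thus the projection of
$E_0\cap\ell$ to the first axis contains $P_g(X_{g,c}\cap z^\perp)$. The
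latter set has dimension at least $\sigma$ by \ref{F1}, since
$z\in Z_{g,c}$. Therefore $\dimH(E_0\cap\ell)\ge\sigma$, and $E_0$ is a
$(\sigma,\tau)$-Furstenberg set.
\end{proof}

\section{The Furstenberg bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The family $\HH$ is nonempty, so $\dimH E\ge s$. This settles the case
$t\le j$. If $t>j$, Theorems~\ref{thm:reduction} and~\ref{thm:RW} give
\[
\dimH E\ge k-1+f(\sigma,\tau)
\qquad(0<\sigma<s+1-k,\quad 0<\tau<\min\{t-j,2\}).
\]
The formula for $f$ is continuous, and its value is $\sigma+1$ for all
$\tau\ge2$. Letting $\sigma$ and $\tau$ increase to their upper limits
and using $j=n-1-k$, we obtain
\[
\dimH E\ge k-1+f(s+1-k,\,t-j)
=\min\left\{s+t-j,\ \frac{3s+t-n+2}{2},\ s+1\right\}.\qedhere
\]
\end{proof}

\section{Sharpness}\label{sec:sharp}

Equality can hold in Theorem~\ref{thm:main} for all $s$ and $t$. For
completeness we recall the examples, following \cite[Section~7]{Nie} and
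\cite{Hera}. As before, $k=\lceil s\rceil$.

\paragraph{If $t\le j$.}
Let $E$ be an $s$-dimensional compact subset of a $k$-plane. The
hyperplanes containing that plane form a family of dimension $j$.

\paragraph{If $j<t\le j+2$.}
Take an $(s+1-k,\,t-j)$-Furstenberg set $E_0$ for which
Theorem~\ref{thm:RW} is an equality (see \cite[Section~1]{RW}), with a
family $\mathcal L$ of nonvertical lines. In coordinates
$(u,v,y,w)\in\R\times\R\times\R^{k-1}\times\R^j$, let
$E=E_0\times\R^{k-1}\times\{0\}$. The hyperplanes
$\{v=au+b+\gamma\cdot w\}$, with $\ell_{a,b}\in\mathcal L$ and
$\gamma\in\R^j$, form a family of dimension at least $t$. Each meets $E$
in dimension at least $s$, and
$\dimH E=k-1+f(s+1-k,\,t-j)=\F(s,t;n,n-1)$.

\paragraph{If $t>j+2$.}
Here the index is $s+1$. Let $E=A\times\R$, where $A\subset\R^{n-1}$ is
compact and $s$-dimensional. Every hyperplane that is a graph over
$\R^{n-1}$ meets $E$ in dimension $s$, and these hyperplanes form a family
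of dimension $n$.

\begin{thebibliography}{99}
\small
\bibitem{BP} C.~J. Bishop and Y. Peres,
\emph{Fractals in Probability and Analysis},
Cambridge University Press, 2017.

\bibitem{CS} M. Cs\"ornyei and D.~M. Stull,
Hyperplane incidences and distance sets in higher dimensions,
arXiv:2609.38742.

\bibitem{FM} K. Falconer and P. Mattila,
Strong Marstrand theorems and dimensions of sets formed by subsets of
hyperplanes, \emph{J. Fractal Geom.} \textbf{3} (2016), 319--329.

\bibitem{Gan} S. Gan,
Furstenberg set problem and exceptional set estimate in prime fields:
dimension two implies higher dimensions, arXiv:2409.11637.

\bibitem{Hera} K. H\'era,
Hausdorff dimension of Furstenberg-type sets associated to families of
affine subspaces, arXiv:1809.04666.

\bibitem{Kaufman} R. Kaufman,
On Hausdorff dimension of projections,
\emph{Mathematika} \textbf{15} (1968), 153--155.

\bibitem{Kechris} A.~S. Kechris,
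\emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Marstrand} J.~M. Marstrand,
Some fundamental geometrical properties of plane sets of fractional
dimensions, \emph{Proc. London Math. Soc.} (3) \textbf{4} (1954), 257--302.

\bibitem{Mattila75} P. Mattila,
Hausdorff dimension, orthogonal projections and intersections with planes,
\emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} \textbf{1} (1975), 227--244.

\bibitem{Mattila} P. Mattila,
\emph{Geometry of Sets and Measures in Euclidean Spaces},
Cambridge University Press, 1995.

\bibitem{Nie} P. Nie,
Hyperplane Furstenberg sets in higher dimensions, arXiv:2611.03504.

\bibitem{OS} T. Orponen and P. Shmerkin,
Projections, Furstenberg sets, and the $ABC$ sum-product problem,
arXiv:2301.10199.

\bibitem{RW} K. Ren and H. Wang,
Furstenberg sets estimate in the plane, arXiv:2308.08819.

\bibitem{Wolff} T. Wolff,
Recent work connected with the Kakeya problem, in
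\emph{Prospects in Mathematics}, Amer. Math. Soc., 1999, 129--162.
\end{thebibliography}
\end{document}
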